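\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\title[Implicit constructibility and large cardinals]{Implicit constructibility\\ and rank-into-rank embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\BPFA}{\mathrm{BPFA}}
\newcommand{\Itwo}{\mathrm{I2}}
\newcommand{\Ithree}{\mathrm{I3}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\seq}[1]{\langle #1\rangle}

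\begin{document}

\begin{abstract}
We show that the axiom $V=\Imp$, which asserts that every set is implicitly constructible, is relatively consistent with a nontrivial elementary embedding $j:V_\lambda\to V_\lambda$. It is therefore consistent with extendible cardinals, $n$-huge cardinals and Vop\v enka's principle. In our model, every subset of an uncountable limit cardinal $\kappa$ is the unique solution of a $\Sigma_1$ formula whose parameters are $H(\kappa)$ and ordinals. This is optimal, since that principle is refuted by the next rank-into-rank axiom, $\Itwo$. The main idea is a coding at singular cardinals with the property that any false reading of the code produces an $\Itwo$ embedding.
\end{abstract}

\maketitle

\noindent
Our purpose is to find out how much of the large cardinal hierarchy fits into the implicitly constructible universe $\Imp$, the algebraic analogue of $L$ introduced by Hamkins and Leahy \cite{HL}. This model lies between $L$, which has no measurable cardinal, and $\HOD$, which can have all the traditional large cardinals. Hamkins and Leahy asked whether $\Imp$ can have a measurable cardinal, and how far it can be controlled by forcing. We shall prove that $\Imp$ can be the whole universe in the presence of a rank-into-rank embedding. Along the way we locate the place in the hierarchy where the coding behind this result becomes impossible.

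Let us first recall the notions involved. A subset $A$ of a transitive set $M$ is \emph{implicitly definable} over $M$ if some first-order sentence, with parameters from $M$, holds in $\seq{M,\in,A}$ and fails for every other subset of $M$. The level $\Imp_{\alpha+1}$ collects the sets implicitly definable over $\Imp_\alpha$, unions are taken at limits, and the resulting class $\Imp$ is an inner model of $\ZF$. A limit cardinal $\lambda$ is $\Ithree$ if there is a nontrivial elementary embedding $j:V_\lambda\to V_\lambda$. It is $\Itwo$ if $j$ can be chosen so that $\bigcup_{\beta<\lambda}j(R\cap\beta^2)$ is well-founded for every well-founded relation $R$ on $\lambda$. This is equivalent to the usual formulation with a class embedding \cite[\S24]{Kan}. Below every $\Itwo$ cardinal there are $\Ithree$ cardinals (see \cite{Laver}).

The forcing constructions of \cite{HL}, and those of Groszek and Hamkins \cite{GH}, take place over $L$. Carl, Schlicht and Welch \cite{CSW} related implicit definability to their recognizable sets, and these to the canonical model with one Woodin cardinal. Beyond that point the known results are restrictions. An implicit definition is a $\Sigma_1$ formula with a unique solution, and large cardinals limit what such formulas can define, especially at limits of measurable cardinals \cite{LM,Sch}. In particular, it follows from work of Schlutzenberg \cite[\S3]{Sch} that if $\lambda$ is $\Itwo$, then only $\lambda$ many subsets of $\lambda$ are unique solutions of $\Sigma_1$ formulas with parameters in $V_\lambda\cup\{V_\lambda\}\cup\mathrm{Ord}$. Clause (2) of our main theorem therefore fails at any $\Itwo$ cardinal.

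\begin{theorem}\label{main}
If there is an $\Ithree$ cardinal, then there is a class forcing extension which has an $\Ithree$ cardinal and in which
\begin{enumerate}
\item $V=\Imp$, and
\item for every uncountable limit cardinal $\lambda$, every subset of $\lambda$ is the unique solution of a $\Sigma_1$ formula whose parameters are $H(\lambda)$ and finitely many ordinals.
\end{enumerate}
\end{theorem}

The plan is to climb through the cardinals, making the generic object at each one the only solution of a problem posed in terms of the earlier ones. The difficulty is at a singular cardinal $\lambda$ of cofinality $\omega$. There a rival solution may contain all of $H(\lambda)$ and compute $\lambda^+$ correctly, and yet use a scale that is bounded in $V$. A square sequence would expose such a scale, but at a limit of supercompact cardinals there is none. We shall instead force colourings that behave like square sequences except at points created by elementary embeddings. A bounded scale must then converge to such points, and we show that the corresponding embeddings converge to an $\Itwo$ embedding.\footnote{Several ingredients are borrowed. Coding by canonical functions, in the presence of large cardinals, comes from Asper\'o and Friedman \cite{AF} and Friedman and Holy \cite{FH}. Forcing square wherever embeddings do not forbid it is the theme of Brooke-Taylor and Friedman \cite{BF}. Lemma \ref{rival} uses Shelah's exact upper bounds and an argument in the style of tight stationarity \cite{FM}. Coding by destroying stationary sets is classical, and the first step of the climb rests on \cite{Asp} and \cite{CV}.}

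We get sets into $\Imp$ by the following criterion, which is essentially in \cite{CSW}. Say that a set of ordinals $a$ \emph{determines} a set $B\of\theta$ if there is a $\Sigma_1$ formula $\varphi$ such that $B$ is the only subset of $\theta$ with $\varphi(B,a)$, and moreover $L[B,a]\vDash\varphi(B,a)$.

\begin{observation}\label{criterion}
If $a\in\Imp$ determines $B$, then $B\in\Imp$.
\end{observation}

\begin{proof}
Take a limit $\chi>\theta,\sup a$ with $L_\chi[B,a]\vDash\varphi(B,a)$. By upward absoluteness, no other subset of $\theta$ has this property. Code the sentences of the ramified language for $L_\chi[\,\cdot\,,a]$ by ordinals, and let $\Imp_\beta$ contain $a$ and the syntax of this language. For any $B'\of\theta$, the set of true sentences is the unique solution of a recursion that is first-order over $\Imp_\beta$. So the join of $B$ with its truth set is implicitly definable over $\Imp_\beta$.
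\end{proof}

To start the climb we use the bounded proper forcing axiom $\BPFA$, the assertion that $H(\omega_2)$ is $\Sigma_1$-elementary in every proper forcing extension. In this form it is clear that $\BPFA$ survives any $\sigma$-closed forcing that adds no subset of $\omega_1$. Caicedo and Veli\v ckovi\'c \cite{CV} proved two facts about it.
\begin{itemize}
\item[(CV1)] $\BPFA$ implies that $P(\omega_1)$ has a well-ordering of length $\omega_2$ which is definable over $H(\omega_2)$ from a subset of $\omega_1$.
\item[(CV2)] If $\BPFA$ holds both in the universe and in an inner model $M$ with the same $\omega_2$, then $P(\omega_1)\of M$.
\end{itemize}

\begin{lemma}\label{prep}
If there is an $\Ithree$ cardinal, then in some class forcing extension there is a global well-ordering, $2^\kappa=\kappa^+$ for all $\kappa\geq\omega_1$, and
\begin{enumerate}
\item $H(\omega_2)$ has a parameter-free definable enumeration of length $\omega_2$;
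\item there is an $\Ithree$ cardinal $\lambda_0$ such that $V_{\lambda_0}\vDash\BPFA$ and no cardinal $\lambda\leq\lambda_0$ is $\Itwo$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda$ is $\Ithree$, then $V_\lambda$ is a model of $\ZFC$ with a supercompact cardinal. From a supercompact cardinal, Asper\'o \cite{Asp} forces the proper forcing axiom together with a well-ordering of $H(\omega_2)$ definable there without parameters. We do this over $V_\lambda$ below the critical point, so that $\lambda$ remains $\Ithree$. Using the least suitable parameter in (CV1) we get (1). Next force the $\GCH$ from $\omega_2$ on by the usual Easton iteration, which preserves $\Ithree$ (see \cite{Cor}). It is $\sigma$-closed and leaves $H(\omega_2)$ unchanged, so $\BPFA$ still holds in $V_\lambda$. Add a global well-ordering without adding sets, and let $\lambda_0$ be the least $\Ithree$ cardinal.
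\end{proof}

From now on $V$ denotes this model. Fix $j:V_{\lambda_0}\to V_{\lambda_0}$, with critical sequence $\kappa_0<\kappa_1<\cdots$. By applying $j$ repeatedly to a well-ordering of $V_{\kappa_0}$, we may arrange that $j$ is elementary for the global well-ordering restricted to $V_{\lambda_0}$. All choices and codes below are made with this well-ordering. Fix also a transitive model $N\supseteq H(\omega_2)$ of size $\omega_2$ satisfying $\ZFC+\BPFA+{}$``there is a measurable cardinal''.

We need some terminology at a singular cardinal $\lambda$. A \emph{ladder} for $\lambda$ is a closed cofinal set $L\of\lambda$ of order type $\cf\lambda$, consisting of cardinals $\geq\omega_2$. If $\cf\lambda=\omega$, then ``almost all $\alpha\in L$'' means all but finitely many, and we put $\nu_{\lambda^+}=\omega_1$. If $\cf\lambda>\omega$, it means all in some club, and we put $\nu_{\lambda^+}=\omega$. The relations $<^*$ and $=^*$ are understood accordingly. Two families of functions are \emph{interleaved} if every member of each is $<^*$ some member of the other. We use the following fact, which comes from the pigeonhole principle in the first case and from countable completeness in the second.
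\begin{itemize}
\item[$(*)$] Two interleaved, pointwise increasing sequences of length $\nu_{\lambda^+}$ have the same pointwise supremum almost everywhere.
\end{itemize}

A \emph{chain} on $L$ is a $<^*$-increasing sequence $f=\seq{f_\gamma\mid\gamma<\lambda^+}$ in $\prod_{\alpha\in L}\alpha^+$. An ordinal $\gamma$ is a \emph{continuity point} of $f$ if there is a pointwise increasing sequence of length $\nu_{\lambda^+}$ that is interleaved with $f\res\gamma$ and has supremum $=^*f_\gamma$. In $V$, fix a ladder $L_\lambda$ and a chain $f^\lambda$ on it that is cofinal in the product. By $(*)$ we can build $f^\lambda$ so that $\gamma$ is a continuity point whenever some pointwise increasing $\nu_{\lambda^+}$-sequence is interleaved with $f^\lambda\res\gamma$.

When $\lambda$ is a strong limit of uncountable cofinality, every chain $f$ is cofinal, by the counting argument from Silver's theorem. For suppose that $h$ is in the product and each $f_\gamma$ is below $h$ on a stationary set. Inject each $h(\alpha)$ into $\alpha$. By Fodor's lemma, each $f_\gamma$ then becomes bounded below $\lambda$ on a stationary set. There are only $\lambda$ many such partial functions, so two of the $f_\gamma$ agree on a stationary set, which is absurd.

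For a cardinal $\alpha\geq\omega_2$, an \emph{$\alpha$-value} is a triple $v=(x,U,R)$, where $x\in H(\alpha)$, $U\of\alpha$, and $R$ is a well-founded relation on $\alpha$. For a smaller cardinal $\beta$ with $x\in H(\beta)$, let $v\res\beta=(x,U\cap\beta,R\cap\beta^2)$. If $U$ is cofinal in $\alpha$ and has order type $x$, the \emph{colour} of $v$ is the supremum of the $R$-ranks of the points of $\alpha$. Otherwise the colour is $0$. We call $v$ \emph{clean} if all its proper restrictions have colour $0$. The values $(x,\emptyset,R)$ are clean and have colour $0$. For singular $\lambda$, the $\lambda$-values $(\cf\lambda,L_\lambda,R)$ are clean and take every colour below $\lambda^+$. An \emph{$\alpha$-mark} is a pair $(v,z)\in V$ consisting of an $\alpha$-value and an ordinal $z<\alpha^+$.

We can now describe the forcing. It has a coordinate $F_\alpha$ for every cardinal $\alpha\geq\omega_2$, and two more, $D_\alpha$ and $C_\alpha$, when $\alpha$ is regular. We call $\alpha$ the \emph{level} of these coordinates, order them by level and then as listed, and use the same letters for the generic objects. Each iterand is defined in the extension by the earlier ones. An \emph{Easton set} is a set of cardinals that is bounded below every inaccessible. For such a set $S$, we write $\prod S$ for $\prod_{\rho\in S}\rho^+$ as computed in $V$.

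The coordinate $F_\alpha$ adds an $\alpha^+$-sequence of $\alpha$-marks. A condition is a sequence $s$ of marks indexed by the ordinals up to and including some ordinal below $\alpha^+$, its \emph{height}. Conditions are ordered by extension. We require that every $\delta$ of uncountable cofinality in the domain of $s$ be scattered or reflected. Here $\delta$ is \emph{scattered} if the $x$-component of $s$ is injective on some club in $\delta$. It is \emph{reflected} if there are, in $V_{\lambda_0}$, a cardinal $\sigma<\alpha$, an elementary embedding $k:H(\sigma^+)^V\to H(\tau^+)^V$ for some $\tau$, and an Easton set $S\of[\omega_2,\sigma]$ such that
\begin{itemize}
\item[(R1)] $\alpha\in k(S)$, and $k(\beta)<\alpha$ for all $\beta<\sigma$;
\item[(R2)] $\delta=\sup\{k(h)(\alpha)\mid h\in\prod S\}$;
\item[(R3)] if $h\in\prod S$, $\beta<\sigma$, and $m\in V$ is a sequence of marks on $S$ with $F_\rho(h(\rho))=m(\rho)$ for all $\rho\in S\setminus\beta$, then $s(k(h)(\alpha))=k(m)(\alpha)$.
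\end{itemize}
A condition can be extended to any greater height, by making the $x$-component injective on the new interval. Any mark may be put at the next position. So by density, $F_\alpha$ lists codes for all of $H(\alpha^+)^V$.

For regular $\kappa$, let $Y_\kappa:\kappa^+\to2$ code $F_\kappa$. The coordinate $D_\kappa$ codes $Y_\kappa$ into a subset of $\kappa$. Fix bijections $e_\gamma:\kappa\to\kappa+\gamma$ in $V$, for $\gamma<\kappa^+$. A condition is a triple $(c,d,a)$, where $c\of\kappa$ is closed and bounded, $d$ is a partial function from $c\times\kappa$ to $2$, $a\of\kappa^+$, and $|d|,|a|<\kappa$. A stronger condition $(c',d',a')$ end-extends $c$, includes $d$ and $a$, and satisfies the following for each $\xi\in c'\setminus c$:
\begin{itemize}
\item $d'(\xi,\otp e_\gamma[\xi])=Y_\kappa(\gamma)$ for all $\gamma\in a$;
\item $\kappa+\gamma\in e_{\gamma'}[\xi]$ and $e_\gamma[\xi]=e_{\gamma'}[\xi]\cap(\kappa+\gamma)$ for all $\gamma<\gamma'$ in $a$.
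\end{itemize}
The second requirement holds on a club of $\xi$, passes to limits, and makes the order types in the first distinct. So the forcing is ${<}\kappa$-directed closed. Conditions with the same $c$ and $d$ are compatible, so it is $\kappa^+$-c.c.\ when $\kappa^{<\kappa}=\kappa$. It adds a club and a function, both of which we regard as part of $D_\kappa$. For each $\gamma$, the equation $D_\kappa(\xi,\otp e_\gamma[\xi])=Y_\kappa(\gamma)$ holds on a tail of this club.

The coordinate $C_\kappa$ will code a set $B_\kappa\of\kappa$. This set codes $D_\kappa$. For $\kappa=\omega_2$ it also codes $N$, and for $\kappa=\lambda^+$ with $\lambda$ singular it also codes $F_\lambda$, $L_\lambda$ and $f^\lambda$. The coding uses a cofinality $\nu_\kappa$ and an assignment of \emph{colours} to ordinals below $\kappa$ of that cofinality. There are four cases.

If $\kappa=\alpha^+$ with $\alpha\geq\omega_2$ regular, then $\nu_\kappa=\alpha$, and the colour of $\gamma$ is the $z$-component of $F_\alpha(\gamma)$.

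If $\kappa$ is inaccessible, then $\nu_\kappa=\omega$, and the colour of a cardinal $\gamma$ is the $z$-component of $F_\gamma(0)$.

If $\kappa=\lambda^+$ with $\lambda$ singular, then $\nu_\kappa$ has been defined already. Given a chain $f$ on a ladder $L$, we say that $\gamma$ \emph{has the $\lambda$-value $v$} if $\gamma$ is a continuity point of $f$ and the mark $F_\alpha(f_\gamma(\alpha))$ has first component $v\res\alpha$ for almost all $\alpha\in L$. There is at most one such $v$, and its colour is then the colour of $\gamma$. In defining the forcing we use $L_\lambda$ and $f^\lambda$, and we require that $v$ and all the witnesses belong to $V$.

If $\kappa=\omega_2$, then $\nu_\kappa=\omega_1$, and we use an argument going back to Sierpi\'nski. Given an enumeration of the bounded subsets of a cardinal $\alpha^+$, call $\gamma<\alpha^+$ \emph{approachable} if it has a cofinal subset of order type $\alpha$ whose proper initial segments are all enumerated before $\gamma$. For regular $\alpha$ the approachable points form a stationary set. If $\alpha^{<\alpha}=\alpha$, they include all points of cofinality $\alpha$ in some club. Use the definable enumeration of $H(\omega_2)$ to list the functions $u_\xi:\omega_1\to\omega_2$, for $\xi<\omega_2$, and to choose surjections $\pi_\gamma:\omega_1\to\gamma$. We claim that for some $\eta<\omega_1$, the map $\gamma\mapsto u_{\pi_\gamma(\eta)}(\eta)$ takes every value below $\omega_2$ on a stationary set of approachable points. Otherwise each $\eta$ has a value $u(\eta)$ that is avoided by the approachable points of some club. Then $u=u_\xi$ for some $\xi$. An approachable $\gamma>\xi$ in all these clubs gives a contradiction at any $\eta$ with $\pi_\gamma(\eta)=\xi$. Fix such an $\eta$, and let this map assign the colours.

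Given $E\of\kappa$, the colour $2\zeta+1$ is \emph{permitted} for $E$ just when $\zeta\in E$, and $2\zeta+2$ is permitted just when $\zeta\notin E$. Zero and limit ordinals are always permitted. Thus if $E'\neq E$, some colour is permitted for $E$ but not for $E'$. A \emph{test point} of a closed set $c\of\kappa$ is a limit point of $c$ of cofinality $\nu_\kappa$. Write $B\oplus c=\{2\xi\mid\xi\in B\}\cup\{2\xi+1\mid\xi\in c\}$. A condition for $C_\kappa$ is a closed bounded set $c\of\kappa$, consisting of cardinals $\geq\omega_2$ if $\kappa$ is inaccessible, such that
\begin{quote}
every test point $\gamma$ of $c$ has a colour, and this colour, if less than $\gamma$, is permitted for $B_\kappa\oplus c$.
\end{quote}
The demand at $\gamma$ depends only on $c\cap\gamma$. Conditions are ordered by end-extension, and the \emph{height} of $c$ is $\max c$. We put $E_\kappa=B_\kappa\oplus C_\kappa$.

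Let $\PP$ be the iteration of these posets with Easton support, subject to one restriction. Call a coordinate \emph{measured} if it is an $F_\alpha$, or a $C_\kappa$ with $\kappa$ inaccessible or the successor of a singular cardinal. At each measured coordinate $s\in\supp p$, we require that $p\res s$ decide the height of $p(s)$, and we call this height $h^p(s)$. As usual, each initial segment of the iteration is a complete suborder, and each successor step is dense in the corresponding two-step iteration. The heights on any Easton set of measured coordinates can be raised to prescribed values. We write $\PP_{<\mu}$ and $\PP_{\leq\mu}$ for the parts at the indicated levels, and $q\leq_\mu p$ if $q\leq p$ and the two agree below level $\mu$.

\begin{lemma}\label{thresholds}
If $\Lambda$ is an Easton set of singular cardinals, then there are ordinals $b(\lambda)<\lambda$, for $\lambda\in\Lambda$, such that for every uncountable cardinal $\alpha$, fewer than $\alpha$ many $\lambda\in\Lambda$ satisfy $b(\lambda)\leq\alpha<\lambda$.
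\end{lemma}

\begin{proof}
Use induction on $\sigma=\sup\Lambda$, noting that the $b(\lambda)$ may always be increased. If $\Lambda\cap\sigma$ is bounded in $\sigma$, there is only one point to add. Otherwise $\sigma$ is singular. Take a continuous cofinal sequence $\seq{\sigma_i\mid i<\cf\sigma}$ with $\sigma_0>\cf\sigma$. Apply the inductive hypothesis to $\Lambda\cap[0,\sigma_0]$ and to each $\Lambda\cap(\sigma_i,\sigma_{i+1}]$, taking $b(\lambda)>\sigma_i$ in the latter case. At most $\cf\sigma$ many $\lambda$ remain, and for these put $b(\lambda)=\sigma_0$.
\end{proof}

The next four lemmas are proved together, by induction on the length of the iteration. So we may assume in each that the shorter initial segments preserve cofinalities and the $\GCH$ from $\omega_1$ on. Counting then shows that $\PP_{<\mu}$ has a dense subset of size at most $\mu$ for regular $\mu$. Indeed, the iteration below a singular $\lambda$ has size $2^\lambda=\lambda^+$, and each iterand of level $\alpha$ has size at most $\alpha^+$.

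\begin{lemma}\label{game}
Let $\nu\geq\omega_1$ be regular and $\mu=\nu^{++}$. Suppose two players build a $\leq_\mu$-descending sequence from a given condition, the first moving at odd stages and the second at even and limit stages. Then the second player has a strategy that keeps the play going through stage $\nu$.
\end{lemma}

\begin{proof}
All coordinates mentioned have level at least $\mu$. At a successor stage the second player is handed a condition $p$. She applies lemma \ref{thresholds} to the set of singular $\lambda$ with $C_{\lambda^+}\in\supp p$, taking $b(\lambda)>\mu,\cf\lambda$. She adds the coordinates $F_\alpha$ for all $\alpha\in L_\lambda\setminus b(\lambda)$. These $\alpha$ form an Easton set: for inaccessible $\kappa$, fewer than $\kappa$ of the tails with $\lambda>\kappa$ reach below $\kappa$, and each of them is bounded there. She then strictly increases all heights, obtaining a condition $q$ such that
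\begin{itemize}
\item[(a)] $h^q(F_\alpha)>f^\lambda_\gamma(\alpha)$ whenever $\alpha\in L_\lambda\setminus b(\lambda)$ and $\gamma=h^p(C_{\lambda^+})$;
\item[(b)] the function $\alpha\mapsto h^p(F_\alpha)$ on $L_\lambda$ is $<^*f^\lambda_\gamma$, where $\gamma=h^q(C_{\lambda^+})$ and missing heights count as $0$;
\item[(c)] for inaccessible $\kappa$ with $C_\kappa\in\supp p$, the height $h^q(C_\kappa)$ exceeds $\mu$ and every level below $\kappa$ in the support of $q$.
\end{itemize}
Clause (a) is possible because each $\alpha$ lies in fewer than $\alpha$ many tails.

At a limit stage $i\leq\nu$, she takes the union of the supports. At each $D_\kappa$ she uses closure. At each $C_\kappa$ she takes the union and adds its supremum. At each $F_\alpha$ she takes the union and puts the mark $((i,\emptyset,\emptyset),0)$ on top. The new heights are the suprema of the old ones, and at measured coordinates they have cofinality $\cf i$. Finally, if $\cf i=\omega$, she considers each inaccessible $\kappa$ with $C_\kappa$ in the support. By (c), its new height $\gamma$ is not yet a level of the support. She adds the coordinate $F_\gamma$, with the single mark $((0,\emptyset,\emptyset),0)$. By (c) again, the support remains Easton.

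We check that this is a condition. If $\cf i>\omega$, the top of each $F_\alpha$ is scattered, since the heights at earlier limit stages $i'$ form a club on which the $x$-components are the ordinals $i'$. The top of $C_{\alpha^+}$, for regular $\alpha$, is no new test point, since $\alpha>\nu$. The top of $C_\kappa$, for inaccessible $\kappa$, has colour $0$ if it is a test point. Suppose finally that the top $\gamma$ of $C_{\lambda^+}$ is a test point, with $\lambda$ singular. By (a) and (b), the earlier heights on a tail of $L_\lambda$ yield a pointwise increasing $\nu_{\lambda^+}$-sequence interleaved with $f^\lambda\res\gamma$. So $\gamma$ is a continuity point, and by $(*)$, the ordinal $f^\lambda_\gamma(\alpha)$ is the new height of $F_\alpha$ for almost all $\alpha\in L_\lambda$. Hence $\gamma$ has the value $(i,\emptyset,\emptyset)$, of colour $0$.
\end{proof}

If the play is to stop at the limit stage $i$, the second player has more freedom. Suppose that the initial condition forces $t$ to be permitted for $E_\kappa$ and has height greater than $t$ at $C_\kappa$. She may then alter her last move in either of two ways.
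\begin{itemize}
\item[(M1)] If $\kappa$ is inaccessible and $\cf i=\omega$, she may give the top of $C_\kappa$ the colour $t$.
\item[(M2)] Suppose $\kappa=\lambda^+$ with $\lambda$ singular, and $v=(x,U,R)\in V$ is a clean $\lambda$-value of colour $t$. Fix a cardinal $\beta$ with $\mu\leq\beta<\lambda$ and $x\in H(\beta)$. She may put $(v\res\alpha,0)$ on top of each $F_\alpha$ in the union of the supports with $\beta\leq\alpha<\lambda$.
\end{itemize}
In (M2), a new test point at the top of $C_{\lambda^+}$ gets the value $v$. One at the top of $C_{\bar\lambda^+}$, for singular $\bar\lambda\in(\beta,\lambda)$, gets the value $v\res\bar\lambda$, which has colour $0$ because $v$ is clean. No other verification is affected.

\begin{lemma}\label{mixing}
Let $\mu$ be as in lemma \ref{game}, let $p\in\PP$, and let $\tau$ be a name for an element of $V$. Below some $q\leq_\mu p$, the value of $\tau$ is decided by the part of the generic below level $\mu$. In particular, $q$ forces $\tau$ into a ground model set of size at most $\mu$.
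\end{lemma}

\begin{proof}
Choose conditions $q_\xi\leq p$ deciding $\tau$ whose restrictions $r_\xi$ to $\PP_{<\mu}$ form a maximal antichain below the restriction of $p$. There are at most $\mu$ of them. So from level $\mu$ on, the union of their supports is Easton, and their heights at each measured coordinate are bounded. For $s$ in this union, let $q(s)$ name $q_\xi(s)$, for the $\xi$ with $r_\xi$ in the generic, extended to a common height if $s$ is measured. By induction on coordinates, $q$ is a condition, and $q$ together with $r_\xi$ extends $q_\xi$.
\end{proof}

\begin{lemma}\label{successor}
Let $\kappa=\alpha^+$, where $\alpha\geq\omega_1$ is regular. The forcing at level $\kappa$ adds no $\alpha$-sequences. Afterwards, every colour $t<\kappa$ permitted for $E_\kappa$ is the colour of stationarily many points of cofinality $\alpha$.
\end{lemma}

\begin{proof}
For regular $\beta$, the second player can survive a game of length $\beta+1$ in the poset for $F_\beta$, by using the $x$-component $i$ at each limit stage $i<\beta$. The last mark is arbitrary. So $F_\beta$ adds no $\beta$-sequences, and every $z<\beta^+$ occurs in it at stationarily many points of cofinality $\beta$. If $\alpha\geq\omega_2$, the stationary sets so obtained for $\beta=\alpha$ survive $D_\alpha*C_\alpha$, which is $\kappa$-c.c. Thus for $\alpha\geq\omega_2$, and by the choice of $\eta$ for $\alpha=\omega_1$, each colour occurs on a stationary set of approachable points. This is still so after $F_\kappa*D_\kappa$, which adds no $\alpha$-sequences and preserves stationary subsets of $\kappa$.

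Now consider $C_\kappa$. Suppose we are given $\alpha$ many dense open sets, a name for a club, and a condition $c$ with $\max c>t$ such that $t$ is permitted for $B_\kappa\oplus c$. Take an elementary submodel $M\supseteq\alpha$ containing these data and the enumeration, such that $\gamma=M\cap\kappa$ is approachable and has colour $t$. Let $A$ witness approachability. Build a descending $\alpha$-sequence from $c$, always choosing the least option in a well-ordering from $M$. At step $i+1$, meet the $i$th dense set, pass the $i$th element of $A$, and decide an element of the named club above it. Limit steps below $\alpha$ create no test points. Every proper initial segment of the construction belongs to $M$, so the heights converge to $\gamma$. Adding $\gamma$ gives a lower bound that forces $\gamma$ into the club. Since $t=0$ is always permitted, both claims follow.
\end{proof}

Let $G\of\PP$ be generic, and write $G_{\leq\nu}=G\cap\PP_{\leq\nu}$.

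\begin{lemma}\label{preserve}
For regular $\nu\geq\omega_1$, every $\nu$-sequence of ground model elements in $V[G]$ lies in $V[G_{\leq\nu}]$. In particular, $\PP$ adds no $\omega_1$-sequences. The model $V[G]$ satisfies $\ZFC$, and cofinalities and the $\GCH$ from $\omega_1$ on are preserved.
\end{lemma}

\begin{proof}
Let the first player in lemma \ref{game} apply lemma \ref{mixing} to the entries of the sequence in turn. This shows that the sequence is added below level $\nu^{++}$. By lemma \ref{successor}, it is not added at level $\nu^+$. The same argument applies to definable sequences, so $\ZFC$ is preserved, as usual for iterations with increasingly distributive tails.

A cofinality changed to $\nu$ or less would thus be changed by $\PP_{\leq\nu}$. But for $\nu\geq\omega_2$, this forcing consists of a poset of density at most $\nu$, then $F_\nu$, which has size $\nu^+$ and adds no $\nu$-sequences, and then a $\nu^+$-c.c.\ poset of size $\nu^+$. So it preserves all cofinalities above $\nu$, as well as $2^\nu=\nu^+$. For singular $\lambda$ we have $2^\lambda=\lambda^{\cf\lambda}$, and the latter is computed in a small forcing extension.
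\end{proof}

\begin{lemma}\label{stationary}
Suppose that $\kappa\geq\omega_2$ is regular and is not the successor of a cardinal of cofinality $\omega$. In $V[G]$, every colour $t<\kappa$ permitted for $E_\kappa$ is the colour of stationarily many points of cofinality $\nu_\kappa$.
\end{lemma}

\begin{proof}
For successors of regular cardinals this follows from lemmas \ref{successor} and \ref{preserve}. In the other cases $\nu_\kappa=\omega$. Take a name for a club, and a condition that forces $t$ to be permitted and has height greater than $t$ at $C_\kappa$. Play the game with $\mu=\omega_3$ for $\omega$ stages. In each round the first player uses lemma \ref{mixing} to bound the next element of the club above the current height of $C_\kappa$, and raises the height past that bound. Finish with (M1), or with (M2) for a clean value of colour $t$. The top of $C_\kappa$ is then forced to be in the club and to have colour $t$.
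\end{proof}

At the successor of a singular cardinal, a rival solution will bring its own ladder and chain, and hence its own colours. The next lemma, which is the heart of the proof, shows that this is of no help to it.

\begin{lemma}\label{rival}
In $V[G]$, let $\lambda$ be singular, let $f'$ be a chain on a ladder $L'$ for $\lambda$, and let $C'\of\lambda^+$ be a club all of whose test points have values with respect to $f'$. Then every $t<\lambda^+$ permitted for $E_{\lambda^+}$ is the colour, with respect to $f'$, of unboundedly many test points of $C'$.
\end{lemma}

\begin{proof}
Suppose first that $\cf\lambda>\omega$. Both $f'$ and $f^\lambda$ are cofinal on the club $L'\cap L_\lambda$, so $f'\res\gamma$ and $f^\lambda\res\gamma$ are interleaved for a club of $\gamma$. If such a $\gamma$ is a test point of both $C'$ and $C_{\lambda^+}$, then $f'_\gamma=^*f^\lambda_\gamma$ by $(*)$. So its two values agree, and lemma \ref{stationary} applies.

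Suppose now that $\cf\lambda=\omega$, and write $L'=\{\alpha_n\mid n<\omega\}$. We regard the $f'_\gamma$ as functions of $n$. Since $\lambda^+>2^\omega$, the chain $f'$ has an exact upper bound $g$, by Shelah's theorem \cite[lemma 24.10]{Jech}. That is, $f'_\gamma<^*g$ for all $\gamma$, and every function $<^*g$ is $<^*$ some $f'_\gamma$. We may assume that $g(n)\leq\alpha_n^+$. The cofinalities $\cf g(n)$ tend to $\lambda$. Otherwise, on some infinite set of $n$, fewer than $\lambda$ functions would be cofinal below $g$, and a single $f'_\gamma$ would bound them all.

\emph{Claim 1. Only finitely many $g(n)$ are scattered in $F_{\alpha_n}$.}

Suppose that for $n$ in an infinite set $I$, the $x$-component of $F_{\alpha_n}$ is injective on a club $K_n\of g(n)$. There is a club of $\gamma$ such that for each $\beta<\gamma$ there is $\beta'<\gamma$ with $K_n\cap(f'_\beta(n),f'_{\beta'}(n))\neq\emptyset$ for almost all $n\in I$. Let $\gamma$ be a test point of $C'$ in this club. It is a continuity point, so $f'_\gamma$ is almost everywhere the supremum of a pointwise increasing $\omega_1$-sequence interleaved with $f'\res\gamma$. By the pigeonhole principle, $f'_\gamma(n)$ is a limit point of $K_n$, and so belongs to $K_n$, for almost all $n\in I$. There are $\lambda^+$ many such $\gamma$, and only $\lambda$ possibilities for the $x$-components of their values. So two of them, $\gamma<\gamma'$, have the same $x$-component. For large $n\in I$, the distinct points $f'_\gamma(n)$ and $f'_{\gamma'}(n)$ of $K_n$ contradict injectivity. This proves the claim.

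Discarding finitely many $n$, we may thus assume that each $g(n)$ is either reflected or equal to $\alpha_n^+$. In the first case, choose witnesses $\sigma_n,k_n,S_n$. In the second, let $\sigma_n=\alpha_n$ and $S_n=\{\alpha_n\}$, and let $k_n$ be the identity, so that (R1)--(R3) hold trivially. By (R2) we have $\cf g(n)\leq\sigma_n^+$, so $\sigma_n$ tends to $\lambda$, and we may assume $\sigma_n>\omega_3$. Since $\PP$ adds no $\omega$-sequences, $L'$, $g$, the sequence of witnesses and each single $f'_\gamma$ belong to $V$.

\emph{Claim 2. Let $v\in V$ be a clean $\lambda$-value whose colour is permitted for $E_{\lambda^+}$. Then unboundedly many test points of $C'$ have a value $v'$ such that}
\[
v'\res\alpha_n=k_n(v\res\sigma_n)\res\alpha_n\quad\text{for almost all }n.\tag{$\dagger$}
\]

We argue by density, below any condition forcing the facts so far. The set $T=\bigcup_nS_n\setminus\omega_3$ is Easton. For $h\in\prod T$, put
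\[
\hat h(n)=k_n(h\res S_n)(\alpha_n),
\]
where $h$ is taken to be $0$ below $\omega_3$. By (R1) and (R2), the functions $\hat h$ are pointwise below $g$, and every function $<^*g$ is $<^*$ one of them. The map $h\mapsto\hat h$ is monotone, and any $\omega_3$ many members of $\prod T$ have a common bound.

Start with a condition whose support contains $F_\rho$ for all $\rho\in T$, and whose height at $C_{\lambda^+}$ is as large as we please. Play the game with $\mu=\omega_3$ for $\omega_1$ stages. Suppose the first player is handed a condition with height $\gamma$ at $C_{\lambda^+}$ and heights $h$ on $T$. Using lemma \ref{mixing}, he confines three objects to ground model sets of size at most $\omega_3$: the next element of $C'$ above $\gamma$, the function $f'_\gamma$, and the least $\beta$ with $\hat h<^*f'_\beta$. He can then raise the heights to $\gamma^*$ and $h^*$ so as to force
\[
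C'\cap(\gamma,\gamma^*)\neq\emptyset,\qquad f'_\gamma<^*\widehat{h^*},\qquad \hat h<^*f'_{\gamma^*}.
\]
At stage $\omega_1$ the second player finishes with (M2) for $v$ and a suitable $\beta<\lambda$. Let $\gamma$ and $h$ now be the final heights. Then $h$ is the supremum of the pointwise increasing sequence $\seq{h_\xi\mid\xi<\omega_1}$ of earlier heights.

The final condition forces that $\gamma$ is a test point of $C'$, hence a continuity point of $f'$, and that $\seq{\hat h_\xi\mid\xi<\omega_1}$ is interleaved with $f'\res\gamma$. Each $k_n$ fixes the ordinals up to and including $\omega_1$, so $\hat h=\sup_\xi\hat h_\xi$. By $(*)$, therefore, $f'_\gamma=^*\hat h$. The condition also forces $F_\rho(h(\rho))=(v\res\rho,0)$ for all $\rho\in T\setminus\beta$. Once $\sigma_n>\beta$, clause (R3) gives
\[
F_{\alpha_n}(\hat h(n))=\bigl(k_n(v\res\sigma_n)\res\alpha_n,\,0\bigr).
\]
So the value of $\gamma$ satisfies $(\dagger)$, and the claim is proved.

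Apply claim 2 to the value $(x,\emptyset,\emptyset)$, for any $x\in H(\lambda)^V$. It shows that $k_n(x)$ is eventually constant, with eventual value $k(x)\in H(\lambda)^V$. The map $k$ belongs to $V$. Working there, we see that its restriction to each $H(\beta^+)$, for $\beta<\lambda$, is an elementary embedding into $H(k(\beta)^+)$. Next apply claim 2 to $(0,\emptyset,R)$, for any well-founded relation $R\in V$ on $\lambda$. By $(\dagger)$, the last component $R'$ of the resulting value satisfies $R'\cap k(\beta)^2=k(R\cap\beta^2)$ for all $\beta<\lambda$. Since $R'$ is part of a value, we conclude that
\[
\textstyle\bigcup_{\beta<\lambda}k(R\cap\beta^2)\text{ is well-founded.}
\]

Suppose that $k$ is not the identity. Then infinitely many $g(n)$ are reflected, so $\lambda\leq\lambda_0$. Also $k$ has a critical point. If its critical sequence had supremum $\bar\lambda<\lambda$, then $k$ would restrict to a nontrivial elementary embedding of $V_{\bar\lambda+2}$ into itself, contrary to Kunen's theorem. So the critical sequence is cofinal in $\lambda$. Its terms index an elementary chain with union $V_\lambda=H(\lambda)$, and $k:V_\lambda\to V_\lambda$ is elementary. Hence $\lambda$ is $\Itwo$ in $V$, contrary to lemma \ref{prep}.

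So $k$ is the identity. Intersecting both sides of $(\dagger)$ with any fixed $\beta<\lambda$, we now see that $(\dagger)$ implies $v'=v$. It remains only to apply claim 2 to a clean value of colour $t$.
\end{proof}

We can now decode the generic. For a cardinal $\kappa\geq\omega_2$, let $a_\kappa$ be a set of ordinals coding, in a fixed way, the ordinals $\eta,\omega_1,\kappa,\kappa^+$ and the sequence of pairs $(E_\rho,Y_\rho)$ for regular $\rho$ with $\omega_2\leq\rho<\kappa$. From $a_\kappa$ one reads off the cardinals below $\kappa$, which of them are regular, and all the $F_\alpha$ used in colouring $\kappa$.

\begin{lemma}\label{decode}
In $V[G]$, for regular $\kappa\geq\omega_2$, the set $a_\kappa$ determines $E_\kappa$, and the pair $(a_\kappa,E_\kappa)$ determines $Y_\kappa$. The formulas used are uniform in $\kappa$.
\end{lemma}

\begin{proof}
Consider the following $\Sigma_1$ assertion about a set $E'\of\kappa$.
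\begin{quote}
$E'=B'\oplus C'$, where $C'$ is a club in $\kappa$, consisting of cardinals if $\kappa$ is inaccessible. Each limit point $\gamma$ of $C'$ has a cofinal subset whose order type is a regular cardinal. If that cardinal is $\nu_\kappa$, then $\gamma$ has a colour, which, if less than $\gamma$, is permitted for $E'$.
\end{quote}
If $\kappa=\lambda^+$ with $\lambda$ singular, we add that $B'$ codes a ladder and a chain on it, and that colours are computed with respect to them. If $\kappa=\omega_2$, we add that $B'$ codes a transitive model $N'$ of $\ZFC+\BPFA+{}$``there is a measurable cardinal'' with $\omega_2^{N'}=\omega_2$, and that colours are computed from $\eta$ in $H(\omega_2)^{N'}$.

The set $E_\kappa$ satisfies this assertion. It does so in $L[E_\kappa,a_\kappa]$, because the local witnesses lie in $H(\kappa)^V$, which is coded in $a_\kappa$ or in $B_\kappa$.

Let $E'$ be any solution. If $\kappa=\omega_2$, we first check that its colours are the true ones. The model $N'$ lies in $W=V_{\kappa_0}[G_{\leq\omega_2}]$, by lemma \ref{preserve}. The forcing at level $\omega_2$ is $\sigma$-closed and adds no subset of $\omega_1$, so $W\vDash\ZFC+\BPFA$. Since $N'$ contains all countable ordinals, its measure is iterable. Iterating it through the ordinals of $W$ leaves behind an inner model of $\ZFC+\BPFA$ whose $H(\omega_2)$ is that of $N'$. By (CV2), this is the true $H(\omega_2)$.

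In every case, lemma \ref{stationary} or lemma \ref{rival} now shows that each colour $t<\kappa$ permitted for $E_\kappa$ is the colour, as computed by $E'$, of a test point of $C'$ above $t$. So it is permitted for $E'$. It follows that $E'=E_\kappa$.

Finally, $D_\kappa$ is coded in $E_\kappa$. Consider the assertion about $Y:\kappa^+\to2$ that for each $\gamma<\kappa^+$ there is a bijection $e:\kappa\to\kappa+\gamma$ with $D_\kappa(\xi,\otp e[\xi])=Y(\gamma)$ on a club of $\xi$. For any two such bijections, the sets $e[\xi]$ agree on a club, so there is at most one solution. And $Y_\kappa$ is a solution in $L[Y_\kappa,E_\kappa]$, which contains $H(\kappa^+)^V$ and the club added with $D_\kappa$.
\end{proof}

\begin{theorem}\label{imp}
The model $V[G]$ satisfies clauses \textup{(1)} and \textup{(2)} of theorem \ref{main}.
\end{theorem}

\begin{proof}
Work in $V[G]$. We first make two remarks about an uncountable limit cardinal $\lambda$.

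First, each element of $H(\lambda)$ lies in $L[a_\kappa]$ for some $\kappa<\lambda$. By lemma \ref{preserve}, it has a $\PP_{\leq\rho}$-name in $H(\lambda)^V$ for some $\rho<\lambda$. For large enough $\kappa<\lambda$, the model $L[a_\kappa]$ contains this name, the poset $\PP_{\leq\rho}$ and the generic objects at all its coordinates. From these it computes $G_{\leq\rho}$ by recursion.

Second, $a_\lambda$ is definable over $H(\lambda)$ from $\eta$, apart from its entries $\lambda$ and $\lambda^+$. Indeed, $H(\lambda)$ is $\Sigma_1$-elementary in the universe, so it can carry out the recursion of lemma \ref{decode}.

We now show by induction that $a_\kappa\in\Imp$ for all $\kappa$. The set $a_{\omega_2}$ is constructible. If $\kappa$ is regular, we pass from $a_\kappa$ to $a_{\kappa^+}$ by lemma \ref{decode} and observation \ref{criterion}. If $\kappa$ is singular, $a_{\kappa^+}$ adds only ordinals to $a_\kappa$. At a limit cardinal $\lambda$, the first remark gives $H(\lambda)\of\Imp$. So $H(\lambda)=H(\lambda)^{\Imp}$ belongs to $\Imp$, and the second remark gives $a_\lambda\in\Imp$. Thus every $H(\lambda)$ is contained in $\Imp$, which proves (1).

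For (2), let $X\of\lambda$. The first remark, applied to $\lambda^{+\omega}$, puts $X$ in $L[a_\kappa]$, where $\kappa=\lambda^{+n}$ for some finite $n$. By the second remark and finitely many applications of lemma \ref{decode}, the set $a_\kappa$ is the unique solution of a $\Sigma_1$ formula in $H(\lambda)$ and ordinals. And $X$ is specified by its position in the canonical well-ordering of $L[a_\kappa]$.
\end{proof}

It remains to preserve the embedding $j$. This is what the reflected points were designed for.

\begin{lemma}\label{lift}
Some condition $q\in\PP$ forces that $j$ extends to an elementary embedding of $V_{\lambda_0}^{V[G]}$ into itself.
\end{lemma}

\begin{proof}
Let $\PP_n=\PP_{<\kappa_n}$. The iteration below $\lambda_0$ is defined over $V_{\lambda_0}$ from the well-ordering and parameters fixed by $j$, so $j(\PP_n)=\PP_{n+1}$. The support of $q$ will consist, for each $n$, of the coordinates with level in $[\kappa_{n+1},\kappa_{n+2})$ that occur in $j(p)$ for some $p\in\PP_{n+1}$. Since $|\PP_{n+1}|=\kappa_{n+1}$, this support is Easton.

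We define $q(s)$ by recursion. Suppose $s$ has level $\alpha\in[\kappa_{n+1},\kappa_{n+2})$. Our inductive hypothesis is that any condition extending both $q\res s$ and some $p\in\PP_{n+1}$ also extends $j(p)\res s$. Let $\sigma$ be least with $\alpha\leq j(\sigma)$. Then $\sigma$ is a cardinal below $\kappa_{n+1}$, and $j(p)(s)$ depends only on the part of $p$ in $\PP_{\leq\sigma}$. By the hypothesis, $q\res s$ forces that
\[
\mathcal D=\{\,j(p)(s)\mid p\in G_{\leq\sigma}\text{ and }s\in\supp j(p)\,\}
\]
is a directed set of conditions. It has size less than $\kappa_{n+1}$. We let $q(s)$ name a lower bound for $\mathcal D$, found as follows.

If $s=D_\alpha$, use directed closure. If $s=C_\alpha$, where $\alpha=\beta^+$ and $\beta$ is regular, take the union and add its supremum. This creates no test point, since $\beta\geq\kappa_{n+1}$.

Otherwise $s$ is measured. Choose an Easton set $Z$ of measured coordinates of levels at most $\sigma$ with $s\in j(Z)$. Let $\delta$ be the supremum of the ordinals $j(h)(s)$, as $h$ ranges over all assignments of heights to $Z$ in $V$. By density, the heights of the members of $\mathcal D$ are cofinal in $\delta$. So a lower bound of height $\delta$ will have its height decided, as required. Any $\omega_1$ many assignments are strictly dominated by a single one, so $\cf\delta>\omega_1$. If $s=C_\alpha$, then $\delta$ is not a test point, and $\bigcup\mathcal D\cup\{\delta\}$ is a condition.

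If $s=F_\alpha$, we put any mark at position $\delta$ on top of $\bigcup\mathcal D$, and we check that $\delta$ is reflected. Let $S$ be the set of $\rho$ with $F_\rho\in Z$, and let $k=j\res H(\sigma^+)^V$. Clauses (R1) and (R2) hold by the choice of $\sigma$ and $\delta$. Suppose that $h,\beta,m$ are as in (R3). Some $p\in G_{\leq\sigma}$ forces $F_\rho(h(\rho))=m(\rho)$ for all $\rho\in S\setminus\beta$ and has heights above $h$ on $S$. For each such $\rho$, the restriction of $p$ to the coordinates before $F_\rho$ forces that $p(F_\rho)$ has the mark $m(\rho)$ at $h(\rho)$. Since $\alpha\in j(S\setminus\beta)$, elementarity shows that $j(p)\res s$ forces $j(p)(s)$ to have the mark $j(m)(\alpha)$ at $j(h)(\alpha)$. As $j(p)\res s\in G$, this is (R3).

The inductive hypothesis is maintained coordinate by coordinate. Below level $\kappa_{n+1}$, the condition $j(p)$ agrees with $j(\bar p)$, where $\bar p$ is the restriction of $p$ to $\PP_n$. So we may use the previous value of $n$, or the fact that $j$ fixes $\PP_0$ pointwise. At a later coordinate $s$, a condition below $q\res s$ and $p$ forces $q(s)\leq j(p)(s)$.

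If $q\in G$, then $j$ therefore maps $G\cap\PP_n$ into $G\cap\PP_{n+1}$ for every $n$. By lemma \ref{preserve}, we have $V_{\kappa_n}^{V[G]}=V_{\kappa_n}[G\cap\PP_n]$. So the usual definition $j(\tau^G)=j(\tau)^G$ gives coherent elementary embeddings $V_{\kappa_n}^{V[G]}\to V_{\kappa_{n+1}}^{V[G]}$. The first of these is the inclusion map, so these models form an elementary chain. The union of the embeddings is as desired.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Prepare the universe by lemma \ref{prep}, and force with $\PP$ below the condition of lemma \ref{lift}. Then $\lambda_0$ remains $\Ithree$, and theorem \ref{imp} gives the rest.
\end{proof}

\begin{corollary}
If $\ZFC$ is consistent with an $\Ithree$ cardinal, then it is consistent with $V=\Imp$ together with Vop\v enka's principle, a proper class of extendible cardinals, and a proper class of $n$-huge cardinals for every $n$.
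\end{corollary}

\begin{proof}
The model $V_{\kappa_0}^{V[G]}$ has these large cardinal properties, since $\kappa_0$ is the critical point of an $\Ithree$ embedding \cite[\S24]{Kan}. The formulas of lemma \ref{decode} have the same unique solutions in it, so the proof of theorem \ref{imp} applies there.
\end{proof}

Clause (2) of theorem \ref{main} is thus consistent with $\Ithree$ and refuted by $\Itwo$. In particular, $\Itwo$ cannot be weakened to $\Ithree$ in Schlutzenberg's theorem. We have not shown that $\Itwo$ refutes $V=\Imp$ itself. An implicit definition may use a whole level $\Imp_\alpha$ as its parameter, and we do not know that these levels are fixed by the relevant ultrapowers. Is an $\Itwo$ cardinal always regular in $\Imp$? If so, $\Itwo$ would play for $\Imp$ the part that measurability plays for $L$. Can $\Imp$ itself have an $\mathrm{I1}$ cardinal? And is it consistent with a supercompact cardinal that $\Imp$ has no inner model with a Woodin cardinal?

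\end{document}
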